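\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newenvironment{numthm}[2]%
  {\par\medskip\noindent{\scshape #1~#2.}\ \itshape\ignorespaces}%
  {\par\medskip}
\newenvironment{rem}[1][Remark]%
  {\par\smallskip\noindent\textit{#1.}\ \ignorespaces}%
  {\par\smallskip}

\newcommand{\On}{\mathcal{O}_n}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\E}{\mathbb{E}}

\title{Orbit numbers in semigroups of order-preserving mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Higgins's formulae for the distribution of the number
of orbits of a random member of $\On$, the semigroup of order-preserving
mappings of an $n$-element chain, and of its subsemigroup $\Cn$ of decreasing
mappings. Both follow from Pascal's rule once we count mappings with \emph{at
least} $k$ fixed points and allow domain and codomain to differ. The order of
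$\Cn$, the probabilities of indecomposability, the two means and the limiting
distribution for $\Cn$ are then read off directly.
\end{abstract}

\maketitle

\section{Introduction}

Write $X_n$ for the chain $1<2<\cdots<n$, with $X_0$ empty. A mapping
$\alpha\colon X_m\to X_n$ is \emph{order-preserving} when
$1\alpha\le2\alpha\le\cdots\le m\alpha$, and \emph{decreasing} when
$i\alpha\le i$ throughout its domain. The order-preserving mappings of $X_n$ to
itself form a semigroup $\On$, and the decreasing ones among them form a
subsemigroup $\Cn$. The main result of Higgins \cite{Higgins} is the exact
distribution of the number of orbits in each of these semigroups (his
Theorems~3.12 and~3.8), together with the contrast between the means: about
$\frac12\sqrt{n\pi}$ for $\On$, but less than $3$ for $\Cn$. We prove all of
this as Theorems~2.2 and~3.2 below, correcting two small slips in the original
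statements.

Higgins codes mappings as ballots, following Howie \cite{Howie}, and counts
those with one orbit by reflection. He then uses the convexity of orbits and
the Catalan convolution to obtain a recurrence for each semigroup. The means
and the convergence of moments are treated by further arguments. Laradji and
Umar \cite{LU} later counted $\On$ by number of fixed points and greatest
image point. Theirs is the work closest to ours: their numbers are differences
of the numbers $F_k(m,n)$, $m\ge n$, defined below. Ay\i k, Ay\i k and Ko\c{c}
\cite{AAK} counted the members of both semigroups with a prescribed set of
fixed points, and also recovered the two distributions.

Under the ballot coding, fixed points become upward crossings of a line by a
lattice path. Engelberg \cite{Engelberg} and Sen \cite{Sen} counted crossings
by repeated reflection, and in that subject it is known that asking for at
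least $k$ crossings gives the neatest formulae. See Elizalde
\cite[Section~2.1]{Elizalde}, who also notes that such formulae can be proved
by induction on the length of the path, as in Seo and Yee \cite{SY}. For the
ballot problem itself, induction on the last vote goes back to Bertrand
\cite{Bertrand}.

Thus we claim neither the formulae nor the idea of such an induction as new.
Our point is that, when it is applied to the mappings themselves, it makes the
coding, the reflections, the decomposition into orbits and the convolutions all
unnecessary. A single observation (Lemma~1.4) serves for both semigroups, and
in each case the inductive step is one use of Pascal's rule. We treat $\On$ in
Section~2 and $\Cn$ in Section~3. Section~2 ends with an independent short
proof of a sharper form of Higgins's theorem on the rank of a random product.

We write $C(s,j)$ for the binomial coefficient, taken to be $0$ if $j<0$ or if
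$j>s\ge0$. Pascal's rule $C(s+1,j)=C(s,j)+C(s,j-1)$ then holds for all $s\ge0$
and all integers $j$. Two textbook facts will be needed, the second only to
estimate a mean.

\begin{numthm}{Result}{1.1}
For $n\ge1$ there are $C(m+n-1,m)$ order-preserving mappings $X_m\to X_n$.
\end{numthm}

Such a mapping is a multiset of $m$ elements of $X_n$, and so corresponds to a
row of $m$ stars and $n-1$ bars.

\begin{numthm}{Result}{1.2 \textup{(Wallis)}}
For $n\ge1$ the number $w=4^n/C(2n,n)$ satisfies
$n\pi\le w^2\le(n+\frac12)\pi$.
\end{numthm}

This is a rearrangement of $w/(2n+1)\le\pi/(2w)\le w/(2n)$, whose three terms
are the values of $\int_0^{\pi/2}\sin^j\theta\,d\theta$ for $j=2n+1$, $2n$ and
$2n-1$.

\begin{rem}[Notation]
Random mappings are always chosen uniformly. Points $i$ and $j$ lie in the same
\emph{orbit} of $\alpha\in\On$ if $i\alpha^r=j\alpha^s$ for some $r,s\ge1$, and
$\alpha$ is \emph{indecomposable} if it has just one orbit. For $m,n,k\ge0$,
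let $F_k(m,n)$ be the number of order-preserving mappings $X_m\to X_n$ with at
least $k$ fixed points, and let $G_k(m,n)$ be the number of these that are
decreasing.
\end{rem}

\begin{numthm}{Proposition}{1.3}
A member of $\On$ has as many orbits as fixed points.
\end{numthm}

\begin{proof}
Each sequence $i,i\alpha,i\alpha^2,\dots$ is monotone, and so comes to rest at
a fixed point. Two points share an orbit exactly when their sequences come to
rest at the same one.
\end{proof}

\begin{numthm}{Lemma}{1.4}
For $m,n,k\ge1$,
\[
F_k(m,n)=F_k(m,n-1)+
\begin{cases}
F_k(m-1,n)&\text{if } m\ne n,\\
F_{k-1}(m-1,n)&\text{if } m=n.
\end{cases}
\]
If $m\ge n$, the same holds with $G$ in place of $F$.
\end{numthm}

\begin{proof}
The mappings with $m\alpha<n$ are the mappings into $X_{n-1}$. The others are
obtained by adjoining $m\mapsto n$ to an arbitrary order-preserving mapping
$X_{m-1}\to X_n$. This adds a fixed point exactly when $m=n$, and if $m\ge n$
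it does not affect whether the mapping is decreasing.
\end{proof}

\section{The semigroup $\On$ of order-preserving mappings}

\begin{numthm}{Lemma}{2.1}
$F_k(m,n)=C\bigl(m+n-1,\min(m,n)-k\bigr)$ for $m,n\ge0$ and $k\ge1$.
\end{numthm}

\begin{proof}
We use induction on $m+n$. If $m=0$ or $n=0$, both sides vanish. Otherwise put
$s=m+n-2$ and $j=\min(m,n)-k$, and consider the two terms in Lemma~1.4.

If $m\ne n$, lowering the smaller of $m,n$ by one lowers the minimum, while
lowering the larger does not. So the terms are $C(s,j-1)$ and $C(s,j)$ in some
order. If $m=n$, they are $F_k(n,n-1)=C(s,j-1)$ and $F_{k-1}(n-1,n)=C(s,j)$,
the latter by Result~1.1 when $k=1$. In either case their sum is $C(s+1,j)$.
\end{proof}

In particular, exactly $C(2n-1,n-k)$ members of $\On$ have at least $k$ orbits,
for each $k\ge1$. From this we obtain Theorems~2.11, 2.12 and~3.12 of
\cite{Higgins}.

\begin{numthm}{Theorem}{2.2}
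Let $U_n$ be the number of orbits of a random member of $\On$, where $n\ge1$,
and put $p(n,k)=\Pr(U_n=k)$.
\begin{enumerate}
\item[(i)] For $1\le k\le n$,
\[
p(n,k)=\frac{2k}{n+k}\prod_{j=1}^{k-1}\frac{n-j}{n+j}.
\]
Thus the probability of indecomposability is $2/(n+1)$, and $p(n,k)\sim2k/n$
for fixed $k$ as $n\to\infty$.
\item[(ii)] $\E(U_n)=4^{n-1}/C(2n-1,n-1)$, and
$\E(U_n)-\frac12\sqrt{n\pi}\to0$.
\item[(iii)] Put $x=\frac12(\sqrt{2n+1}-1)$. The only mode is $\lceil x\rceil$,
unless $2n+1$ is a square, when the modes are $x$ and $x+1$. The probabilities
fall strictly on either side of the mode or modes, and their minimum over
$1\le k\le n$ is attained at $k=n$.
\end{enumerate}
\end{numthm}

\begin{proof}
(i) By Result~1.1, $|\On|=C(2n-1,n-1)$. Hence, for $1\le k\le n+1$,
\begin{equation}\tag{2.3}
\Pr(U_n\ge k)=\frac{C(2n-1,n-k)}{C(2n-1,n-1)}
=\prod_{j=1}^{k-1}\frac{n-j}{n+j}.
\end{equation}
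Subtract consecutive values, noting that $1-(n-k)/(n+k)=2k/(n+k)$.

(ii) The mean is the sum of (2.3) over $1\le k\le n$. The numerators
$C(2n-1,n-k)$ make up half of a row of Pascal's triangle, so their sum is
$4^{n-1}$. In the notation of Result~1.2 this says that $\E(U_n)=w/2$, which
lies between $\frac12\sqrt{n\pi}$ and $\frac12\sqrt{(n+1/2)\pi}$.

(iii) For $1\le k<n$ we have
\[
\frac{p(n,k+1)}{p(n,k)}=\frac{(k+1)(n-k)}{k(n+k+1)}
=1+\frac{n-2k(k+1)}{k(n+k+1)},
\]
and $n-2k(k+1)$ has the sign of $x-k$. This gives the modes and the
monotonicity. Every $p(n,k)$ is a positive integer multiple of
$1/|\On|=p(n,n)$, which gives the minimum.
\end{proof}

\begin{rem}
In \cite[Theorem~3.12]{Higgins} the mode is printed with $x$ rounded down. It
must be rounded up: for $n=5$ we have $1<x<2$, and the numbers of mappings with
$1,2,3,4,5$ orbits are $42,48,27,8,1$.
\end{rem}

Higgins also shows \cite[Theorem~2.5]{Higgins} that, for fixed $k$, the mean
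rank (size of the image) of a product of $k$ random members of $\On$ is
asymptotic to $n/(k+1)$. His concentration argument can be replaced by Jensen's
inequality, which locates the mean to within $1$ for all $n$ and $k$. This
result plays no part in the counting of orbits.

\begin{numthm}{Theorem}{2.4}
Let $W_k$ be the rank of a product of $k$ independent random members of $\On$,
with $W_0=n$. Then
\[
\frac{n}{k+1}\le\E(W_k)\le\frac{n+k}{k+1}.
\]
\end{numthm}

\begin{proof}
Choose an $r$-subset $S$ of $X_n$ and a mapping $\beta\in\On$, uniformly and
independently. Write $\beta$ as a row of $n$ stars and $n-1$ bars, with
$i\beta-1$ bars before the $i$th star, and erase the stars not indexed by $S$.
What remains is the row of $\beta|S$, regarded as a mapping $X_r\to X_n$. Every
such row arises from $C(2n-1,n-r)$ pairs $(S,\beta)$, one for each choice of
the erased positions. So $\beta|S$ is uniformly distributed.

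Each $j$-subset of $X_n$ is the image of $C(r-1,j-1)$ order-preserving mappings
on $X_r$. By induction on $k$, the image of the product is therefore uniformly
distributed given its size, and
\[
\Pr(W_{k+1}=j\mid W_k=r)=\frac{C(n,j)\,C(r-1,j-1)}{C(n+r-1,r)}.
\]
Now $jC(n,j)=nC(n-1,j-1)$ and $C(r-1,j-1)/j=C(r,j)/r$. Hence Vandermonde's
identity $\sum_jC(a,j)C(b,j)=C(a+b,b)$ gives
\begin{align*}
\E(W_{k+1}\mid W_k=r)&=\frac{nr}{n+r-1}=:f(r),\\
\E(1/W_{k+1}\mid W_k=r)&=\frac{C(n+r,r)-1}{r\,C(n+r-1,r)}\le\frac1r+\frac1n.
\end{align*}
The second line yields $\E(1/W_k)\le(k+1)/n$, and the lower bound follows
because $\E(W_k)\ge1/\E(1/W_k)$. Since $f$ is concave and non-decreasing for
$r\ge1$, the upper bound follows by induction:
\[
\E(W_{k+1})\le f\Bigl(\frac{n+k}{k+1}\Bigr)=\frac{n(n+k)}{n(k+2)-1}
\le\frac{n+k+1}{k+2},
\]
where the last inequality reduces to $(n-1)(k+1)\ge0$.
\end{proof}

\begin{rem}
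The transition probabilities and the function $f$ are (2.2) and (2.3) of
\cite{Higgins}. The averaging over $S$ is needed to justify them, since
$\beta|S$ need not be uniform for a fixed $S$.
\end{rem}

\section{The semigroup $\Cn$ of decreasing order-preserving mappings}

Put $B(s,j)=C(s,j)-C(s,j-1)$. These differences inherit Pascal's rule, and the
same induction applies to them.

\begin{numthm}{Lemma}{3.1}
Let $m\ge n\ge0$. Then $G_k(m,n)=B(m+n-k,n-k)$ for all $k\ge1$, and also for
$k=0$ when $m=n$.
\end{numthm}

\begin{proof}
We use induction on $m+n$. Both sides vanish if $k>n$, and both equal $1$ if
$m=n=k=0$. For $1\le k\le n$ put $s=m+n-k-1$ and $j=n-k$. The first term in
Lemma~1.4 is $G_k(m,n-1)=B(s,j-1)$. If $m>n$, the second is
$G_k(m-1,n)=B(s,j)$. If $m=n$, it is
\[
G_{k-1}(n-1,n)=G_{k-1}(n-1,n-1)=B(s,j),
\]
since a decreasing mapping on $X_{n-1}$ cannot take the value $n$. In either
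case the sum is $B(s+1,j)$.

Finally, for $n\ge1$ every member of $\Cn$ fixes $1$. So
$G_0(n,n)=G_1(n,n)=B(2n-1,n-1)$, and this equals $B(2n,n)$ because
$B(2n-1,n)=0$.
\end{proof}

The case $m=n$ gives Theorems~3.1 and~3.8 and Propositions~3.2 and~3.3 of
\cite{Higgins}.

\begin{numthm}{Theorem}{3.2}
For $n\ge1$ the order of $\Cn$ is the Catalan number $C_n=C(2n,n)/(n+1)$. Let
$V_n$ be the number of orbits of a random member of $\Cn$, and put
$q(n,k)=\Pr(V_n=k)$.
\begin{enumerate}
\item[(i)] For $1\le k\le n$,
\[
q(n,k)=\frac{k(n+1)}{2n-k}\prod_{j=0}^{k-1}\frac{n-j}{2n-j}.
\]
Thus the probability of indecomposability is $(n+1)/(4n-2)$, which decreases to
$\frac14$.
\item[(ii)] $\E(V_n)=3n/(n+2)$.
\item[(iii)] As $n\to\infty$, $V_n$ converges in distribution to the variable
$V$ with $\Pr(V=k)=k/2^{k+1}$ for $k\ge1$, and each moment of $V_n$ increases
to the corresponding moment of $V$. The limiting mean is $3$ and the limiting
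variance is $4$.
\item[(iv)] For $n>1$ we have $q(n,1)=q(n,2)$, and $q(n,k)$ is strictly
decreasing for $2\le k\le n$. The probabilities of $V$ follow the same pattern.
\end{enumerate}
\end{numthm}

\begin{proof}
For $0\le k\le n+1$, the number of members of $\Cn$ with at least $k$ orbits is
\[
B(2n-k,n-k)=\frac{k+1}{n+1}\,C(2n-k,n).
\]
Taking $k=0$ gives $|\Cn|=C_n$, and dividing by this gives
\begin{equation}\tag{3.3}
\Pr(V_n\ge k)=(k+1)\prod_{j=0}^{k-1}\frac{n-j}{2n-j}.
\end{equation}

(i) Subtract consecutive values of (3.3), noting that
\[
(k+1)-(k+2)\frac{n-k}{2n-k}=\frac{k(n+1)}{2n-k}.
\]

(ii) By Pascal's rule, $B(2n-k,n-k)=B(2n-k+1,n-k)-B(2n-k,n-k-1)$. The sum over
$1\le k\le n$ therefore telescopes, and
\[
C_n\,\E(V_n)=B(2n,n-1)=\frac{3n}{n+2}\,C_n.
\]

(iii) Fix $k\ge1$. The probability $\Pr(V_n\ge k)$ is zero for $n<k$. For
$n\ge k$, each factor $(n-j)/(2n-j)$ in (3.3) is non-decreasing in $n$ and
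tends to $\frac12$. Hence
\[
\Pr(V_n\ge k)\uparrow(k+1)/2^k=\Pr(V\ge k),
\]
which proves convergence in distribution. For $t\ge1$, monotone convergence now
gives
\[
\E(V_n^t)=\sum_{k\ge1}\bigl(k^t-(k-1)^t\bigr)\Pr(V_n\ge k)
\uparrow\E(V^t)<\infty.
\]
The variable $V+1$ is distributed as the number of tosses of a fair coin needed
to obtain two heads, and so has mean $4$ and variance $4$.

(iv) For $1\le k<n$ we have
\[
\frac{q(n,k+1)}{q(n,k)}=\frac{(k+1)(n-k)}{k(2n-k-1)}
=1-\frac{n(k-1)}{k(2n-k-1)}.
\]
This is $1$ for $k=1$ and less than $1$ for $k>1$, as is the corresponding
ratio $(k+1)/(2k)$ for $V$.
\end{proof}

\begin{rem}
The value $2$ given for the limiting variance in \cite[Theorem~3.8]{Higgins} is
the limiting standard deviation.
\end{rem}

\end{document}
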